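# Strong Birkhoff–James orthogonality on arbitrary C\*-algebras: additive preservers and nonlinear classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an additive map between C\*-algebras that preserves strong Birkhoff–James orthogonality in one direction is a multiple of an isometry, unless its domain is $\mathbb C$. If its range is dense, it is a multiple of a real \*-isomorphism followed by multiplication by a unitary multiplier. This settles the non-unital problem left open by Kuzma, Stefanović and Tanaka. We also describe all bijections, linear or not, that preserve the relation in both directions. We deduce that the relation alone determines every separable C\*-algebra and every von Neumann algebra up to Jordan \*-isomorphism. This fails for general non-separable C\*-algebras.

## 1. Introduction

All C\*-algebras are complex and nonzero, and need not be unital. Following Arambašić and Rajić [3], we call $x\in A$ *strongly Birkhoff–James orthogonal* to $y\in A$, and write $x\perp y$, if
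$$\|x+yz\|\ge\|x\|\qquad\text{for all }z\in A .$$
A *strong BJ isomorphism* is a bijection, not assumed linear or continuous, that preserves $\perp$ in both directions.

### Previous results

Linear strong BJ isomorphisms were determined for $B(H)$ in [4] and for von Neumann algebras in [15]. Kuzma, Stefanović and Tanaka [17] determined them for unital C\*-algebras and for C\*-algebras of compact operators, leaving the general case open. Kuzma and Stefanović [16] then determined the additive surjections preserving $\perp$, or its symmetrization, in one direction on finite-dimensional C\*-algebras other than $\mathbb C$, $\mathbb C^2$ and $M_2$.

Without additivity, the relation was known to classify commutative C\*-algebras [20] and C\*-algebras of compact operators [2, 17]. For the latter, the nonlinear isomorphisms are described in [17].

### New results

Our first theorem removes the unit, injectivity, homogeneity and one direction of preservation from the main theorem of [17].

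**Theorem A.** *Let $A,B$ be C\*-algebras with $\dim A\ge2$. Let $T:A\to B$ be additive, and suppose that $x\perp y$ implies $Tx\perp Ty$.*

1. *The map $T$ is real-linear, and $\|Tx\|=c\|x\|$ for a constant $c\ge0$.*
2. *If $T$ has dense range, then $c>0$ and $Tx=c\,u\Psi(x)$, where $u$ is a unitary multiplier of $B$ and $\Psi:A\to B$ is a real-linear \*-isomorphism. If $T$ is complex-linear, so is $\Psi$.*

*Conversely, every map of the form in (2) is a strong BJ isomorphism.*

The exception $A=\mathbb C$ is necessary, since every additive map on $\mathbb C$ preserves $\perp$.

To treat nonlinear maps, choose an irreducible representation on a Hilbert space $H_i$ for each $i$ in the spectrum $\hat A$. Regard $A$ as a subalgebra of
$$\mathcal M_A=\prod_{i\in\hat A}B(H_i),$$
acting on $\bigoplus_i H_i$, and write $a(i)$ for the components of $a$. Do the same for $B$, with spaces $K_j$. For $x\in A$, let $m(x),n(x)\in\mathcal M_A$ be the projections onto $\ker(\|x\|^2-xx^*)$ and $\ker x^*$.

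An *atomic symmetry* is a map $\theta:(\mathcal M_A)_{sa}\to(\mathcal M_B)_{sa}$ given by $\theta(h)(\sigma i)=\theta_i(h(i))$. Here $\sigma:\hat A\to\hat B$ is a dimension-preserving bijection, and the maps $\theta_i$ have the following form.

- If $\dim H_i\ne2$, then $\theta_i(h)=U_ihU_i^{-1}$ for a unitary or antiunitary $U_i:H_i\to K_{\sigma i}$.
- If $\dim H_i=2$, then $\theta_i(\lambda1+v)=\lambda1+t_i(v)$ for $\lambda\in\mathbb R$ and traceless self-adjoint $v$. Here $t_i$ is a norm-preserving bijection between the spaces of traceless self-adjoint operators, with $t_i(rv)=rt_i(v)$ for all $r\in\mathbb R$.

**Theorem B.** *Let $A,B$ be arbitrary C\*-algebras. A bijection $\Phi:A\to B$ is a strong BJ isomorphism if and only if there is an atomic symmetry $\theta$ with*
$$m(\Phi x)=\theta(m(x)),\qquad n(\Phi x)=\theta(n(x))\qquad(x\in A).\tag{1}$$
*This $\theta$ is unique and maps $A_{sa}$ onto $B_{sa}$. In particular, if $A$ has no two-dimensional irreducible representation, then $\theta|_{A_{sa}}$ extends to a Jordan \*-isomorphism $A\to B$.*

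Let $A_{(2)}$ be the image of $A$ under the direct sum of its two-dimensional irreducible representations, with $A_{(2)}=0$ if there are none.

**Theorem C.** *Suppose that $A$ is separable, or more generally that $A_{(2)}$ is separable, or that $A$ is a von Neumann algebra. For any C\*-algebra $B$, the following are equivalent.*

1. *There is a strong BJ isomorphism $A\to B$.*
2. *$A$ and $B$ are Jordan \*-isomorphic.*
3. *$A$ and $B$ are isometrically isomorphic as complex Banach spaces.*

**Theorem D.** *There are C\*-algebras $A_r$, $0<r<1$, with all irreducible representations of dimension at most two, which are strongly BJ isomorphic to one another but pairwise not Jordan \*-isomorphic.*

Theorem B is proved by recovering the pure states from $\perp$. The passage from pure states to the algebra is in the spirit of Akemann's noncommutative topology and of the Dye-type theorem of Ding and Ng [7]. Two-dimensional representations are the usual exception in such theorems. Dealing with them is the main work in Theorem C.

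## 2. Preliminaries

Call a unit vector *pure* if it lies in one of the spaces $H_i$. We identify the set $P(A)$ of pure states with the set of minimal projections of $\mathcal M_A$. For $x\neq0$ and any $y$, put
$$M(x)=\{\rho\in P(A):\rho\le m(x)\},\qquad N(y)=\{\rho\in P(A):\rho\le n(y)\}.$$
In terms of states, these conditions are $\rho(xx^*)=\|x\|^2$ and $\rho(yy^*)=0$. In particular, $M(x)\ne\emptyset$. Moreover,
$$N(x)\cap N(y)=N(xx^*+yy^*),\qquad M(x)\cap M(y)=M\Big(\frac{xx^*}{\|x\|^2}+\frac{yy^*}{\|y\|^2}\Big),\tag{2}$$
where the second identity holds whenever its left side is nonempty.

We use two standard facts.

**(T)** *Let $E=\bigoplus E_i$ be finite-dimensional, with $E_i\subset H_i$. Every contraction $t\in\bigoplus B(E_i)$ is the restriction of a contraction $a\in A$ reduced by $E$. If $t$ is self-adjoint, $a$ can be chosen self-adjoint.*

To see this, apply Kadison's transitivity theorem [8, §2.8] to the real and imaginary parts of $t$. Then replace the resulting element $a$ by $af(a^*a)$, where $f(s)=\max(1,s)^{-1/2}$.

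**(F)** *A family of sets of the forms $M(x)$ and $N(y)$ that includes some $M(x)$ and has the finite intersection property has nonempty intersection.*

Indeed, the same equations define weak\*-closed faces of the compact convex set of positive functionals of norm at most one. Their intersection is a nonempty compact face not containing $0$. Any of its extreme points is a pure state.

The next criterion is known [3, 17]. We include its short proof.

**Lemma 1.** *For $x\ne0$, we have $x\perp y$ if and only if $M(x)\cap N(y)\ne\emptyset$. Consequently, for all $x,y$,*
$$x^*y=0\ \Longrightarrow\ x\perp y\ \Longrightarrow\ \|x+y\|\ge\|x\|.$$

*Proof.* Suppose a pure vector $\eta$ satisfies $\|x^*\eta\|=\|x\|$ and $y^*\eta=0$. Then $(x+yz)^*\eta=x^*\eta=(x+y)^*\eta$. Thus $x\perp y$ and $\|x+y\|\ge\|x\|$.

Conversely, let $x\perp y$. We may assume $\|x\|=1$ and $\|y\|\le1$. Since $\|(1-yy^*)x\|\ge1$, some pure $\eta$ has $\|x^*(1-yy^*)\eta\|\ge1$. As $0\le1-yy^*\le1$, this forces $y^*\eta=0$ and $\|x^*\eta\|=1$.

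Finally, the range of $m(x)$ lies in the range of $x$. So $x^*y=0$ gives $M(x)\subset N(y)$. ∎

## 3. Proof of Theorem A

### The norm

By Lemma 1,
$$x\perp y\ \Longrightarrow\ \|T(x+y)\|\ge\|Tx\|.\tag{3}$$

Call norm-one elements $x,z$ *adjacent* if there are pure vectors $\xi,\eta$ with $x\xi=z\xi=\eta$. Then $x^*\eta=z^*\eta=\xi$, so $(z-x)^*\eta=0$. Hence $rx\perp r(z-x)$ and $rz\perp r(x-z)$ for every $r>0$. By (3), $\|T(rx)\|=\|T(rz)\|$.

We claim that any two norm-one elements $x,y$ are joined by a chain of adjacent elements. Choose pure vectors with $x\xi=\eta$ and $y\xi'=\eta'$. Since $\dim A\ge2$, there is a space $E$ as in (T), of dimension $d\ge2$, containing these four vectors. Choose unitaries $u,v\in\bigoplus B(E_i)$ with $u\xi=\eta$ and $v\xi'=\eta'$.

Let $e_1,\dots,e_d$ be an orthonormal basis of pure eigenvectors of $u^*v$. Define $we_1=ue_1$ and $we_k=ve_k$ for $k\ge2$. Each $ve_k$ is a unimodular multiple of $ue_k$, so $w$ is unitary. Lift $u,w,v$ by (T) to contractions $\tilde u,\tilde w,\tilde v\in A$. Then $x,\tilde u,\tilde w,\tilde v,y$ is the required chain.

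It follows that $\|Tx\|=f(\|x\|)$ for some function $f$. By (T), there is a self-adjoint contraction $h\in A$ with eigenvalues $1$ and $-1$. For $0<r\le s$ we have $rh_+\perp sh_-$ and $\|rh_++sh_-\|=s$. So (3) gives $f(r)\le f(s)$. Additivity gives $f(q)=qf(1)$ for positive rational $q$. Therefore $f(r)=cr$, with $c=f(1)$. Being additive and continuous, $T$ is real-linear. This proves part (1).

### The algebraic structure

Now assume that $T$ has dense range. After scaling, $T$ is a surjective real-linear isometry. We use the theorem of Chu, Dang, Russo and Ventura [6]: *a surjective real-linear isometry between C\*-algebras preserves the triple product $xy^*z+zy^*x$.*

**Step 1: $x^*y=0$ implies $(Tx)^*Ty=0$.** Put $v=Tx$, $w=Ty$ and $k=v^*w$. For every $a\in A$, we have $xa^*x\perp y$ by Lemma 1. Since $T$ is onto and preserves the triple product, $vbv\perp w$ for every $b\in B$. Taking $b=v^*ww^*$ gives $z:=vkk^*\perp w$.

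If $z\ne0$, Lemma 1 gives a unit vector $\eta$ in the range of $z$ with $w^*\eta=0$. Write $\eta=vk\zeta$. Then $k^*k\zeta=0$, so $\eta=0$, a contradiction. Thus $z=0$. It follows that $k^*kk^*=w^*z=0$, and so $k=0$.

**Step 2: for $h\in A_{sa}$ and $x,y\in A$,**
$$T(hx)^*\,Ty=(Tx)^*\,T(hy).\tag{4}$$
This is a standard zero-product argument (compare [1, 5]). For real continuous functions $f,g$ on the spectrum of $h$ in the unitization, put
$$\gamma(f,g)=T(f(h)x)^*\,T(g(h)y).$$
This map is bounded and real-bilinear. By Step 1, it vanishes when $fg=0$.

For $\varepsilon>0$ and $k\in\mathbb Z$, let $p_k(\lambda)=\max(0,1-|\lambda/\varepsilon-k|)$. Then $\sum p_k=1$, $\sum k\varepsilon p_k=\mathrm{id}$, and $p_kp_l=0$ for $|k-l|\ge2$. Hence
$$\gamma(\mathrm{id},1)-\gamma(1,\mathrm{id})=\varepsilon\sum_k\big(\gamma(p_{k+1},p_k)-\gamma(p_k,p_{k+1})\big).$$
When $k$ runs through one residue class modulo 3, we have $\sum\gamma(p_{k+1},p_k)=\gamma(\sum p_{k+1},\sum p_k)$, and similarly for the other terms. So the right side has norm at most $6\varepsilon\|\gamma\|$. Letting $\varepsilon\to0$ proves (4).

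**Step 3: conclusion.** Extend $T$ to its bitranspose, a weak\*-continuous surjective real-linear isometry $A^{**}\to B^{**}$. It preserves the triple product, and (4) extends to $A^{**}$ by separate weak\* continuity.

Put $u=T1$. The triple $(1,1,T^{-1}1)$ gives $uu^*+u^*u=2$. Since $\|u\|=1$, the element $u$ is unitary. The map $\Psi=u^*T$ is unital and preserves the triple product, so it preserves adjoints and squares. Taking $x=1$ in (4) gives
$$\Psi(hy)=\Psi(h)\Psi(y)\qquad(h=h^*).$$

Let $j=\Psi(i1)$. Then $j^*=-j$, $j^2=-1$, and $\Psi(ih)=\Psi(h)j$ for self-adjoint $h$. Taking adjoints gives $\Psi(ih)=j\Psi(h)$. It follows that $\Psi(iy)=j\Psi(y)$ for all $y$. Writing $x=h_1+ih_2$ with $h_1,h_2$ self-adjoint, we obtain $\Psi(xy)=\Psi(x)\Psi(y)$.

Every element of a C\*-algebra has the form $x^*y$, and $\Psi(x^*y)=(Tx)^*Ty$. Hence $\Psi(A)=B$. Then $uB=T(A)=B$, which also gives $u^*B=B$ and $Bu=B$. So $u$ is a multiplier, and part (2) follows.

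Conversely, a real-linear \*-isomorphism is isometric. Thus $T=cu\Psi$ satisfies $\|Tx+(Ty)\Psi(z)\|=c\|x+yz\|$, and it is a strong BJ isomorphism. ∎

## 4. Proof of Theorem B

The following properties of an atomic symmetry $\theta$ are checked in each component.

- Its inverse is an atomic symmetry.
- It preserves spectra and commutes with real Borel functional calculus.
- It is an order isomorphism between the projection lattices.
- It is determined by its values on minimal projections.

If (1) holds, then $\Phi x=0$ exactly when $x=0$, and Lemma 1 shows that $\Phi$ is a strong BJ isomorphism.

For the converse, let $\Phi$ be a strong BJ isomorphism. Then $\Phi0=0$, because $0$ is the only element with $x\perp x$.

Given distinct $\rho,\rho'\in P(A)$, apply (T) to the projections $\rho$ and $1_E-\rho$, with $E$ containing the ranges of $\rho$ and $\rho'$. This gives three separation properties.

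- **(a)** Some $x\neq0$ has $\rho\in M(x)$ and $\rho'\notin M(x)$.
- **(b)** Some $z$ has $\rho\in N(z)$ and $\rho'\notin N(z)$.
- **(c)** We have $\rho\rho'=0$ if and only if some $x\ne0$ has $\rho\in M(x)$ and $\rho'\in N(x)$.

**Step 1: for nonzero $x,y$, we have $M(x)\subset M(y)$ if and only if $x\perp z$ implies $y\perp z$ for all $z$.** One direction is immediate from Lemma 1.

For the other, let $\rho\in M(x)$. If $\rho\in N(z)$, then $x\perp z$, so $M(y)\cap N(z)\ne\emptyset$. By (2) and (F), some $\rho'\in M(y)$ lies in every $N(z)$ that contains $\rho$. By (b), $\rho'=\rho$.

**Step 2: recovering the pure states.** Call $S\subset A\setminus\{0\}$ *centred* if, for every finite $S_0\subset S$, some $w\ne0$ satisfies $M(w)\subset M(x)$ for all $x\in S_0$. By Step 1, $\Phi$ preserves centred sets in both directions.

By (2), each set
$$S_\rho=\{x\ne0:\rho\in M(x)\}$$
is centred. By (F), every centred set lies in some $S_\rho$. By (a), $S_\rho\subset S_{\rho'}$ implies $\rho=\rho'$. So the sets $S_\rho$ are distinct and are exactly the maximal centred sets. We obtain a bijection $\tau:P(A)\to P(B)$ with $\Phi(S_\rho)=S_{\tau\rho}$. Equivalently,
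$$\tau(M(x))=M(\Phi x)\qquad(x\ne0).$$

Next, $\rho\in N(y)$ if and only if $x\perp y$ for all $x\in S_\rho$. For the nontrivial direction, (2) and (F) give a point of $N(y)\cap\bigcap_{x\in S_\rho}M(x)$, and this point is $\rho$ by (a). Therefore
$$\tau(N(y))=N(\Phi y).$$

**Step 3: constructing $\theta$.** By (c), $\tau$ preserves orthogonality in both directions. The connected components of the non-orthogonality graph on $P(A)$ are the sets of rank-one projections on the individual spaces $H_i$. Hence $\tau$ induces a bijection $\sigma:\hat A\to\hat B$. Comparing maximal orthogonal families gives $\dim H_i=\dim K_{\sigma i}$.

In dimension at least three we use Uhlhorn's theorem [21], as [17] does for compact operators. It says that a bijection of rank-one projections preserving orthogonality in both directions is implemented by a unitary or an antiunitary. Dimension one is trivial.

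In dimension two, the rank-one projections are the operators $(1+v)/2$, where $v$ is traceless, self-adjoint and of norm one. Orthogonal pairs correspond to pairs $\pm v$. So $\tau$ gives an odd bijection of unit spheres, which we extend homogeneously to $t_i$.

Thus $\tau$ extends to an atomic symmetry $\theta$. Every projection in $\mathcal M_A$ is the supremum of the minimal projections below it, so Step 2 gives (1). Conversely, (1) forces $\Phi(S_\rho)=S_{\theta(\rho)}$. This proves uniqueness.

**Step 4: $\theta(A_{sa})=B_{sa}$.** Let $a\in A$ be positive of norm one, and put $h=\theta(a)$. Fix $d\in\mathbb N$. For $1\le k\le d$, define
$$f_k(s)=\min\big(1,\max(0,ds-k+1)\big),\qquad y_k=\Phi(f_k(a)),\qquad b_k=\frac{y_ky_k^*}{\|y_k\|^2}\in B.$$
Each $f_k(a)$ has norm one, and $m(y_k)\le b_k\le1-n(y_k)$. By (1) and functional calculus,
$$\chi_{[k/d,\,1]}(h)\ \le\ b_k\ \le\ \chi_{((k-1)/d,\,1]}(h).$$
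Summing over $k$ gives
$$h-\frac1d\ \le\ \frac1d\sum_{k=1}^d b_k\ \le\ h+\frac1d .$$
Since $d$ is arbitrary, $h\in B$.

For general $a\in A_{sa}$, use homogeneity and the identity $\theta(a)=\theta(a_+)-\theta(a_-)$. Applying the same argument to $\Phi^{-1}$ gives $\theta(A_{sa})=B_{sa}$.

If no $H_i$ has dimension two, then $\theta$ is real-linear and preserves squares. Its restriction to $A_{sa}$ therefore complexifies to a Jordan \*-isomorphism. ∎

**Remark 2.** If an atomic symmetry maps $A_{sa}$ onto $B_{sa}$, then its index map $\sigma:\hat A\to\hat B$ is a homeomorphism. Indeed, $a(i)=0$ if and only if $\theta(a)(\sigma i)=0$, and the closed sets are the common zero sets of families of self-adjoint elements.

## 5. From Jordan isomorphisms to strong BJ isomorphisms

Conditions (2) and (3) of Theorem C are equivalent for all C\*-algebras, by Kadison [14] and Paterson–Sinclair [19]. We now show that (2) implies (1), also for all C\*-algebras.

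For $a\in A_+$, put
$$[a]=\{x\in A:m(x)=m(a),\ n(x)=n(a)\}.$$
These classes partition $A$, since $x\in[xx^*]$. We have $[0]=\{0\}$. Every other class contains a ray, so it has cardinality at least $\mathfrak c=2^{\aleph_0}$.

**Lemma 3.** *Suppose an atomic symmetry $\theta$ maps $A_{sa}$ onto $B_{sa}$, and $[a]$ and $[\theta a]$ have the same cardinality for every $a\in A_+$. Then there is a strong BJ isomorphism $A\to B$.*

*Proof.* By functional calculus, $[a]\mapsto[\theta a]$ is a well-defined bijection between the sets of classes. Choose a bijection from each class onto the corresponding class. The resulting map satisfies (1). ∎

Let $J:A\to B$ be a Jordan \*-isomorphism. Its bitranspose maps each type I factor summand $B(H_i)$ of $A^{**}$ onto such a summand of $B^{**}$. On that summand it is a \*-isomorphism or a \*-anti-isomorphism [14]. So $J|_{A_{sa}}$ is the restriction of a real-linear atomic symmetry.

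For nonzero $a\in A_+$, put
$$L(a)=\{h\in A_{sa}:n(a)\,h\,n(a)=0\}.$$
Then $J(L(a))=L(Ja)$. By Lemma 3, it suffices to show that $|[a]|=|L(a)|$ in every C\*-algebra.

If $x\in[a]$, then $n(a)x=0$. So the real and imaginary parts of $x$ lie in the infinite set $L(a)$, and $|[a]|\le|L(a)|$.

For the reverse inequality, the map $h\mapsto ah$ is injective on $L(a)$, because $ah=0$ implies $h=n(a)hn(a)=0$. Also, $au\in[a]$ for every unitary $u$ of the unitization. Hence $aA$ lies in the linear span of $[a]$. Since $|[a]|\ge\mathfrak c$, we get $|L(a)|\le|aA|\le|[a]|$, as required.

## 6. Completion of the proof of Theorem C

Assume condition (1) of Theorem C, and let $\theta$ be given by Theorem B. We must deal with the possibly nonlinear maps $t_i$.

### The bundles

Identify $\hat A$ with $\hat B$ by Remark 2. Let $X$ be the subspace of two-dimensional representations. We may assume $X\neq\emptyset$. From now on, $x$ denotes a point of $X$. Define the ideals
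$$I_A=\{a:a(i)=0\text{ whenever }\dim H_i=1\},\qquad D_A=\{a:a(i)=0\text{ whenever }i\notin X\},$$
and similarly $I_B$ and $D_B$.

For each $k$, the irreducible representations of dimension at most $k$ form a closed set [8, 3.6.3]. Hence the restriction $I_A|_X$ is a 2-homogeneous C\*-algebra with spectrum $X$. By the structure theorem for homogeneous C\*-algebras [11, 12], $X$ is locally compact Hausdorff, and $I_A|_X$ is the algebra of $C_0$-sections of a locally trivial bundle with fibres $B(H_x)$. Each $a\in A$ multiplies this algebra, so $a|_X$ is a bounded continuous section. The same holds for $B$.

### Von Neumann algebras

Suppose $A$ is a von Neumann algebra. Let $z$ be the central projection of its type $\mathrm I_2$ summand. Then $z$ equals $1$ on $X$ and $0$ elsewhere. Also $zA\cong C(X,M_2)$, with $X$ compact and totally disconnected.

The element $z'=\theta(z)$ is a central projection of $B$. Off $X$ the maps $\theta_i$ are linear, so $\theta$ gives a Jordan \*-isomorphism $(1-z)A\to(1-z')B$. A locally trivial $M_2$-bundle over a compact totally disconnected space is trivial. Thus $z'B\cong C(X,M_2)\cong zA$, which proves this case.

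### The case of separable $A_{(2)}$

Now $X$ is second countable, hence metrizable and $\sigma$-compact.

The traceless self-adjoint operators on $H_x$ and $K_x$, with the operator norm, form Euclidean vector bundles $V$ and $W$ of rank three over $X$. The maps $t_x$ define a map $t:V\to W$. For self-adjoint $a$, let $a^\circ$ be the traceless part of $a|_X$. Then
$$t(a^\circ)=\theta(a)^\circ .$$
Every $C_0$-section of $V$ equals $a^\circ$ for some self-adjoint $a\in I_A$. We use Tietze's extension theorem for sections freely.

The map $\theta$ sends $(D_A)_{sa}$ onto $(D_B)_{sa}$. So these two ideals have the same common zero set $Z\subset X$, which is closed. A closed ideal of a section algebra is determined by its zero set. Therefore:

**(E)** *A $C_0$-section of $V$, respectively $W$, that vanishes on $Z$ belongs to $A$, respectively $B$, when extended by zero off $X$.*

For $a,b\in A_{sa}$, we have $\theta(a+b)-\theta(a)-\theta(b)\in D_B$. Hence $t_x$ is a linear isometry for every $x\in Z$.

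We will construct a continuous family of linear isometries $g_x:V_x\to W_x$ that can replace the maps $t_x$.

**Step 1: the directions that matter at infinity.** Choose self-adjoint contractions $a_n\in A$ whose restrictions to $X$ are dense among the restrictions of all self-adjoint contractions. Put $v_n=a_n^\circ$, and define
$$Q_x=\sum_{n\ge1}2^{-n}\langle\,\cdot\,,v_n(x)\rangle\, v_n(x).$$
This is a continuous field of positive definite operators on $V$. Let $\lambda_1\ge\lambda_2\ge\lambda_3>0$ be its eigenvalues.

Traceless self-adjoint $2\times2$ matrices satisfy $\|vw-wv\|=2\|v\wedge w\|$. The Cauchy–Binet formula therefore gives
$$\lambda_2(x)^2\le\operatorname{tr}\big(\textstyle\bigwedge^2Q_x\big)=\displaystyle\frac14\sum_{n<k}2^{-n-k}\|(a_na_k-a_ka_n)(x)\|^2 .$$
Commutators lie in $I_A$, so $\lambda_2\in C_0(X)$.

On the open set $U=\{\lambda_2<\lambda_1\}$, the top eigenspace $\ell_x$ of $Q_x$ is a line depending continuously on $x$. Let $C=\{\lambda_2\le\lambda_1/3\}$, a closed subset of $X$ contained in $U$. Let $P_x$ be the orthogonal projection onto $\ell_x$ for $x\in C$, and put $P_x=0$ otherwise. In both cases,
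$$2^{-n}\|(1-P_x)v_n(x)\|^2\le\|(1-P_x)Q_x(1-P_x)\|\le3\lambda_2(x).$$
By density and scaling, for every $a\in A_{sa}$,
$$\|(1-P_x)a^\circ(x)\|\longrightarrow0\qquad\text{as }x\to\infty\text{ in }X.\tag{5}$$

We will arrange that
$$g_x=t_x\quad(x\in Z),\qquad g_x|_{\ell_x}=t_x|_{\ell_x}\quad(x\in C).\tag{6}$$

**Step 2: automatic continuity.** Let $X'$ be the closed set of non-isolated points of $X$. We claim that $t:V\to W$ is continuous at every $v\in V_x$ with $x\in X'$. Let $w_k\in V_{x_k}$ converge to $v$. It suffices to treat two cases.

First suppose $x_k\ne x$ for all $k$. Arguing with subsequences, we may assume that the $x_k$ are distinct. There is then a section $a^\circ$ taking the values $w_k$ at $x_k$ and $v$ at $x$. Since $\theta(a)^\circ$ is continuous, $t(w_k)\to t(v)$.

Next suppose $x_k=x$ for all $k$, and work in local trivializations. By the first case, applied at $w_k$, there are points $y_k\ne x$ tending to $x$ and vectors $w'_k\in V_{y_k}$ with
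$$\|w'_k-w_k\|<1/k,\qquad\|t(w'_k)-t(w_k)\|<1/k .$$
The first case gives $t(w'_k)\to t(v)$. Hence $t(w_k)\to t(v)$, proving the claim.

Let $G$ be the group of odd homeomorphisms of $S^2$, with the uniform topology. By the claim and compactness of $S^2$, in isometric local trivializations $x\mapsto t_x|_{S^2}$ is a continuous $G$-valued map on $X'$.

**Step 3: deforming to linear maps over $X'$.** We use the following theorem: *the homeomorphism group of $\mathbb{RP}^2$ strongly deformation retracts onto $SO(3)$.* See Dobbins [9, Corollary 1.2]. It also follows from the classical facts that this group is an absolute neighbourhood retract [18] and that the inclusion of $SO(3)$ is a weak homotopy equivalence (see [10, 13]).

Taking orientation-preserving lifts gives $G\cong\operatorname{Homeo}(\mathbb{RP}^2)\times\{\pm1\}$. So there is a homotopy $\Gamma_s:G\to G$, $0\le s\le1$, that fixes $O(3)$ pointwise and satisfies $\Gamma_0=\mathrm{id}$ and $\Gamma_1(G)=O(3)$.

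Choose a countable, locally finite open cover $(U_j)$ of $X'$, with isometric trivializations of $V$ and $W$ over each $U_j$. Choose continuous functions $\varphi_j:X'\to[0,1]$ supported in $U_j$, such that the sets $\{\varphi_j=1\}$ cover $X'$.

Define $t_x^s$ on the unit sphere of $V_x$ as follows. Start from $t_x$. For $j=1,2,\dots$ in turn, apply $\Gamma_{s\varphi_j(x)}$ in the $j$-th trivialization, doing nothing if $x\notin U_j$.

Locally only finitely many steps occur, so $t^s_x$ is continuous in $(s,x)$. Clearly $t^0_x=t_x$, and $t_x^s=t_x$ for all $s$ if $x\in Z$. Finally, $t^1_x$ is orthogonal: a step with $\varphi_j(x)=1$ produces an orthogonal map, and later steps do not change it.

**Step 4: achieving (6) over $X'$.** For unit vectors $u\ne-w$, let $\operatorname{Rot}(u,w)$ be the reflection in $u^\perp$ followed by the reflection in $(u+w)^\perp$. It depends continuously on $(u,w)$ and maps $u$ to $w$. Also $\operatorname{Rot}(u,u)=1$ and $\operatorname{Rot}(-u,-w)=\operatorname{Rot}(u,w)$.

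Choose a continuous $\psi:X\to[0,1]$ equal to $0$ on $C$ and to $1$ on $\{\lambda_2\ge2\lambda_1/3\}$. For $x\in U\cap X'$, take a unit vector $e\in\ell_x$ and put $u_x(s)=t_x^s(e)$. There is a continuous $\delta:U\cap X'\to(0,1]$ such that
$$|s-s'|\le\delta(x)\ \Longrightarrow\ \|u_x(s)-u_x(s')\|<1 .$$
Indeed, constants work locally, and they can be combined by a partition of unity.

Set $s_k=\max(\psi(x),1-k\delta(x))$ for $k\ge0$, and define
$$R_x=\cdots\operatorname{Rot}\big(u_x(s_1),u_x(s_2)\big)\operatorname{Rot}\big(u_x(s_0),u_x(s_1)\big).$$
Locally, only finitely many factors differ from the identity. Since $t^s_x$ is odd, the product does not depend on the sign of $e$. Thus $R_x$ is continuous in $x$, and
$$R_xu_x(1)=u_x(\psi(x)).$$
Moreover, $R_x=1$ if $\psi(x)=1$ or $x\in Z$. Since $\psi=1$ on a neighbourhood of $X\setminus U$, the field $R$ extends continuously to $X'$ by the identity.

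Put $g_x=R_xt^1_x$. This is a continuous family of linear isometries over $X'$ satisfying (6).

**Step 5: isolated points.** Extend $g$ to a continuous section $\hat g$ of $\operatorname{Hom}(V,W)$ over $X$. For isolated $x$, let $\mathcal G_x$ be the nonempty compact set of linear isometries satisfying (6) at $x$. Choose $g_x\in\mathcal G_x$ nearest to $\hat g_x$.

To prove that $g$ is continuous, let isolated points $x_k$ converge to $x\in X'$. It suffices to find elements of $\mathcal G_{x_k}$ converging to $g_x$. Work in isometric local trivializations, and split the sequence into three cases.

- If all $x_k\in Z$, then $x\in Z$, and $t_{x_k}\to t_x=g_x$ by Step 2.
- If all $x_k\in C\setminus Z$, then $x\in C$. Choose unit vectors $e_k\in\ell_{x_k}$ converging to some $e\in\ell_x$. By Step 2 and (6), both $g_xe_k$ and $t_{x_k}e_k$ tend to $t_xe$. For large $k$, the maps $\operatorname{Rot}(g_xe_k,t_{x_k}e_k)\,g_x$ lie in $\mathcal G_{x_k}$, and they tend to $g_x$.
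- If all $x_k\notin C\cup Z$, use $g_x$ itself.

So $g$ is continuous and satisfies (6) on all of $X$.

**Step 6: the Jordan isomorphism.** Fix $a\in A_{sa}$. The section
$$d_a=g(a^\circ)-t(a^\circ)=g(a^\circ)-\theta(a)^\circ$$
of $W$ is continuous and vanishes on $Z$. We show that it vanishes at infinity.

Put $w=(1-P)a^\circ$. This section may be discontinuous, but it tends to zero at infinity by (5). By (6),
$$d_a=g(w)+t(a^\circ-w)-t(a^\circ).$$
Let $(x_k)$ be a sequence of distinct points leaving every compact set. These points form a closed discrete set, so some self-adjoint $b\in I_A$ has $b^\circ(x_k)=w(x_k)$ for all $k$.

The elements $a-b$ and $a$ agree in all one-dimensional representations. Hence $\theta(a-b)-\theta(a)\in I_B$, and its restriction to $X$ vanishes at infinity. Therefore
$$d_a(x_k)=g_{x_k}w(x_k)+\big(\theta(a-b)-\theta(a)\big)^\circ(x_k)\longrightarrow0 .$$
Since $X$ is locally compact and $\sigma$-compact, $d_a$ is a $C_0$-section. By (E), after extension by zero, $d_a\in B_{sa}$ and $g^{-1}d_a\in A_{sa}$.

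Let $J$ be the atomic symmetry obtained from $\theta$ by replacing each $t_x$ by $g_x$. It is real-linear and injective, and it preserves squares. For $a\in A_{sa}$,
$$J(a)=\theta(a)+d_a\in B_{sa},\qquad\theta(a)=J(a-g^{-1}d_a)\in J(A_{sa}).$$
Thus $J(A_{sa})=B_{sa}$, and $J$ complexifies to a Jordan \*-isomorphism $A\to B$. This proves Theorem C. ∎

## 7. Proof of Theorem D

The example uses the non-normality of the deleted Tychonoff plank. Let $\Omega=[0,\omega_1]\times[0,\omega]$, with the product of the order topologies, and let $Y=\Omega\setminus\{(\omega_1,\omega)\}$. Partition $Y$ into
$$X=[0,\omega_1)\times[0,\omega),\qquad E=[0,\omega_1)\times\{\omega\},\qquad F=\{\omega_1\}\times[0,\omega).$$
For $0<r<1$, choose rank-one projections $p,q\in M_2$ with $\operatorname{tr}(pq)=r$. Define
$$A_r=\{f\in C_0(Y,M_2):f(E)\subset\mathbb Cp,\ f(F)\subset\mathbb Cq\}.$$
This is a full hereditary subalgebra of $C_0(Y,M_2)$, so its spectrum is $Y$. Its irreducible representations are two-dimensional on $X$ and one-dimensional on $E\cup F$. Let $p',q'$ be the projections used for a second parameter $r'$.

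**The algebras are strongly BJ isomorphic.** The traceless unit vectors $2p-1$ and $2q-1$ are linearly independent, as are $2p'-1$ and $2q'-1$. Choose an invertible real-linear map $L$ of the traceless self-adjoint matrices taking the first pair to the second. Put
$$t(v)=\frac{\|v\|}{\|Lv\|}\,Lv\quad(v\neq0),\qquad t(0)=0,\qquad\theta_0(\lambda1+v)=\lambda1+t(v).$$
Then $\theta_0$ is a norm-preserving homeomorphism of $(M_2)_{sa}$. It satisfies $\theta_0(\lambda p)=\lambda p'$ and $\theta_0(\lambda q)=\lambda q'$ for real $\lambda$. Hence $f\mapsto\theta_0\circ f$ maps $(A_r)_{sa}$ onto $(A_{r'})_{sa}$, and it is the restriction of an atomic symmetry.

A continuous function $\Omega\to M_2$ is independent of its first variable beyond some countable ordinal. So both algebras have cardinality $\aleph_1\cdot\mathfrak c=\mathfrak c$. All their nonzero classes $[a]$ therefore have cardinality $\mathfrak c$. Lemma 3 gives a strong BJ isomorphism $A_r\to A_{r'}$.

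**The parameter is a Jordan invariant.** Let $J:A_r\to A_{r'}$ be a Jordan \*-isomorphism. By Section 5 and Remark 2, it comes from a real-linear atomic symmetry over a homeomorphism $\sigma$ of $Y$ with $\sigma X=X$. Thus
$$(Jf)(\sigma x)=J_x(f(x))\qquad(x\in X),$$
where each $J_x$ is a \*-automorphism or \*-anti-automorphism of $M_2$. Points of $E$ have countable neighbourhood bases, while points of $F$ do not. Hence $\sigma E=E$ and $\sigma F=F$.

For $y\in E$, choose a self-adjoint $f\in A_r$ equal to $p$ near $y$. An atomic symmetry acts as the identity on one-dimensional components, so $(Jf)(\sigma y)=p'$. By continuity of $Jf$ and $\sigma$,
$$J_x(p)\to p'\quad\text{as }x\to y\in E,\ x\in X .$$
In the same way, $J_x(q)\to q'$ as $x\to y\in F$.

Fix $\varepsilon>0$. For each $n<\omega$, there is $\alpha_n<\omega_1$ such that
$$\|J_{(\alpha,n)}(q)-q'\|<\varepsilon\qquad(\alpha_n\le\alpha<\omega_1).$$
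Let $\alpha=\sup_n\alpha_n<\omega_1$. Since $(\alpha,n)\to(\alpha,\omega)\in E$, the point $x=(\alpha,n)$ satisfies, for large $n$,
$$\|J_x(p)-p'\|<\varepsilon,\qquad\|J_x(q)-q'\|<\varepsilon .$$
But $\operatorname{tr}(J_x(p)J_x(q))=\operatorname{tr}(pq)=r$. Therefore $|r-r'|\le4\varepsilon$. As $\varepsilon$ is arbitrary, $r=r'$. ∎
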